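\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\bM}{\bar{\mathcal M}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theA}{Theorem A}
\newtheorem*{theB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{defX}{Definition}
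\numberwithin{equation}{section}

\begin{document}
\title[Deformations in all negative degrees]{Toric singularities that are smooth in codimension two: all negative degrees at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a rational cone with smooth two-dimensional faces. We study the versal deformation of its toric variety $Y$ simultaneously in all degrees $-R$ with $R\in\sigma^\vee\cap M$. The base space is the product of the Minkowski schemes of the polyhedra $\sigma\cap[R=1]$, modulo products of parameters whose degrees cross on a three-dimensional face. There are no crossings within the relative interior of a face of $\sigma^\vee$, and none at all if, in codimension three, $Y$ is $\Q$-Gorenstein and has no nodes. Once nodes are admitted, the negative part of the versal base space satisfies Murphy's law.
\end{abstract}
\maketitle

\section{Introduction}

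\subsection{}
A torus action on a singularity splits the space $T^1$ of infinitesimal deformations into weight spaces. It need not split the versal base space, since one equation may involve parameters of many weights. So even when every homogeneous part of the versal deformation is known, it remains to find out how these parts fit together.

\subsection{}
Let $M,N$ be dual lattices and $\sigma\subseteq N_\R$ a strongly convex, full-dimensional rational polyhedral cone. Put $S:=\sigma^\vee\cap M$, and assume that $Y:=\Spec\C[S]$ is smooth in codimension two. The degrees $-R$ with $0\ne R\in S$ are called \emph{negative}. Together they contribute a finite-dimensional subspace to $T^1_Y$, even for non-isolated singularities. The corresponding part of the versal base space is an affine scheme $B$ of finite type. More generally, each submonoid $\Gamma\subseteq S$ has its part $B_\Gamma\subseteq B$.

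For a single primitive $R\in S$, Altmann and Kastner \cite[Theorem 6.1]{AK} proved that $B_{\N R}$ is an explicit \emph{Minkowski scheme} $\bM(R)$ attached to the polyhedron $Q(R):=\sigma\cap[R=1]$. This extended the Gorenstein case \cite{Al1}. In \cite[(1.5)]{AK} they ask whether the entire negative part can be obtained by repeated use of their construction. We show to what extent it is built from the schemes $\bM(R)$.

\subsection{}
For a single ray of degrees the picture is now complete. Altmann, Constantinescu and Filip \cite{ACF} relaxed the smoothness assumption. Filip \cite{Fi2} then treated all multiples of any primitive degree on any affine toric variety, and matched the components of the base with maximal lattice-friendly Minkowski decompositions.

Families combining several degrees were constructed by Mavlyutov \cite{Ma} and, in the Gorenstein case, by Filip \cite{Fi1}. Filip and Zalar \cite{FZ} used such families to prove that terminal Gorenstein toric fourfolds are unobstructed. Ilten and Robins \cite{IR} translate locally trivial deformations of toric varieties into a combinatorial functor, from which they compute deformation spaces. Our aim is a structure theorem for $B$ in every dimension, without a Gorenstein or $\Q$-factorial hypothesis.

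\subsection{}\label{intro-main}
The space $T^1_Y(-R)$ consists of certain tuples of dilation factors for the compact edges of $Q(R)$, cf.\ (\ref{mink}). Call a compact 2-face of $Q(R)$ \emph{active} if the factors of its edges are not forced to be equal. Such a face has at least four lattice vertices.

\begin{defX}
A degree $R'\in S$ \emph{cuts} $R$ if some active 2-face of $Q(R)$ has exactly four lattice vertices, and $R'$ takes the values $0,0,1,1$ on them. Two degrees \emph{cross} if one of them cuts the other.
\end{defX}

Let $P$ be the coordinate ring of $\bigoplus_{R\in S\setminus0}T^1_Y(-R)$, and let $\CJ\subseteq P$ be the ideal of $\prod_R\bM(R)$. Let $\CC\subseteq P$ be generated by the products of two variables with crossing degrees. Our main result, proved in (\ref{main}) and (\ref{cor}), is the following.

\begin{theA}
In suitable homogeneous coordinates, the ideal $\fa\subseteq P$ of $B$ satisfies
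\[
\fa+\CC=\CJ+\CC.
\]
In particular, there is an equivariant isomorphism of schemes
\[
B_\Gamma\;\cong\prod_{R\in\Gamma\setminus0}\bM(R)
\]
whenever no two degrees in $\Gamma$ with $T^1_Y(-R)\neq0$ cross. This applies
\begin{enumerate}
\item to every $Y$, if $\Gamma\setminus0$ lies in the relative interior of a face of $\sigma^\vee$;
\item to $\Gamma=S$, if the transversal singularities of $Y$ in codimension three are $\Q$-Gorenstein and none of them is a node $xy=zw$.
\end{enumerate}
If all three-dimensional faces of $\sigma$ are simplicial, for instance if $Y$ is an isolated singularity of dimension at least four, then $B$ is an affine space.
\end{theA}

Taking $\Gamma=\N R$ in (1) gives the base space of \cite{AK}. Taking the face $\sigma^\vee$ itself, one obtains all interior degrees at once. By \cite{Fi2}, an irreducible component of the product amounts to an independent choice of a maximal lattice-friendly decomposition of each $Q(R)$ that occurs.

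\subsection{}
One would like the product formula to hold for $\Gamma=S$ and every $Y$. This is false already in dimension four, see (\ref{ex-four}). In general, it fails as badly as possible.

\begin{theB}
Up to smooth factors, every singularity defined over $\Q$ occurs on the scheme $B$ of some $Y$ that is smooth in codimension two and has only nodes in codimension three. For these $Y$, every $\bM(R)$ is an affine space.
\end{theB}

Thus $\CC$ cannot be dropped from Theorem A. We do not give a closed formula for the terms of $\fa$ that lie in $\CC$.

\subsection{}
Section 2 introduces the ideals $\CJ$ and $\CC$. In Section 3 we describe deformations by gluing smooth charts, and we subdivide the three-dimensional faces of $\sigma$. This leads in Section 4 to a flat family over $P/(\CJ+\CC)$. Its Kodaira--Spencer map and its obstructions are computed in Sections 5 and 6. Theorem B is proved in Section 7, and Section 8 contains examples.

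Gluing toric charts by automorphisms is also the point of view of \cite{IR}, and products of elementary automorphisms along loops are familiar from wall structures \cite{GS}. The encoding of equations by cross-ratios follows the ideas of von Staudt and Mn\"ev that underlie \cite{Va}.

\section{The base space}

\subsection{}\label{notation}
We may assume $\dim\sigma\geq3$. The primitive vectors $a,b,\dots$ on the rays of $\sigma$ are its \emph{generators}, and we write $R(a):=\langle a,R\rangle$. A cone or polytope spanned by generators is \emph{$R$-positive} if $R>0$ on each of them.

For $0\neq R\in S$, the vertices of $Q(R)$ are the points $a/R(a)$ with $R(a)>0$. The lattice vertices are those with $R(a)=1$. Compact edges $e$ and compact 2-faces $\eps$ of $Q(R)$ correspond to $R$-positive 2-faces and 3-faces of $\sigma$, which we denote by the same letters. We will use the standard fact that the compact faces of a pointed polyhedron form a contractible complex.

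\subsection{}\label{mink}
For a compact 2-face $\eps$, let $d_e$ be its edge vectors, oriented cyclically. Let $V(R)$ be the space of complex tuples $(t_e)$, indexed by the compact edges of $Q(R)$, such that
\begin{itemize}
\item $\sum_{e\subset\eps}t_ed_e=0$ for every compact 2-face $\eps$, and
\item $t_e=t_{e'}$ whenever $e$ and $e'$ share a non-lattice vertex.
\end{itemize}
Then $T^1_Y(-R)=V(R)/\C\cdot(1,\dots,1)$, see \cite{Al2} or (\ref{first}). We fix a complement of $\C\cdot(1,\dots,1)$ in $V(R)$. The coordinates $t_e$ then become linear forms $t_{e,R}\in P$, to which we assign the degree $R$. Put
\[
p^R_{\eps,k}:=\sum_{e\subset\eps}t_{e,R}^k\,d_e\;\in\;P_{kR}\otimes N .
\]
These vanish for $k=0,1$. For fixed $R$, their coordinates define the scheme $\bM(R)\subseteq T^1_Y(-R)$ of \cite[Section 2]{AK}. By the binomial formula, this ideal does not change if a common linear form is added to all $t_{e,R}$. The ideal $\CJ$ is generated by the coordinates of all $p^R_{\eps,k}$.

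We say that $R$ is \emph{active} on $\eps$ if $\eps$ is $R$-positive and the forms $t_{e,R}$ with $e\subset\eps$ are not all equal. Only active pairs contribute to $\CJ$. The form $t_{e,R}$ is constant along each arc between consecutive lattice vertices of $\eps$. If there are at most three such arcs, then $p^R_{\eps,1}=0$ forces these constants to agree. So an active face has at least four lattice vertices. In particular, active degrees are primitive.

\subsection{}\label{hull}
A \emph{base ring} is a finitely generated $S$-graded algebra $\Lambda$ with $\Lambda_0=\C$. We write $\fm$ for its homogeneous maximal ideal. A \emph{negative deformation} over $\Lambda$ is a flat $S$-graded $\Lambda$-algebra $A$ with a graded isomorphism $A/\fm A\cong\C[S]$.

Since $T^1_Y$ is a finitely generated graded module and $S$ is pointed, $P$ has finitely many variables. Schlessinger's construction \cite{Sc1}, carried out with homogeneous choices as in \cite{Pi}, gives a homogeneous ideal $\fa\subseteq\fm^2\subseteq P$ and a miniversal negative deformation over $B=\Spec P/\fa$ whose Kodaira--Spencer map is the identity. No completion is needed, because each graded piece stabilizes after finitely many steps.

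For a submonoid $\Gamma\subseteq S$, we obtain $B_\Gamma$ by setting the variables with degree outside $\Gamma$ equal to zero. It is the miniversal base for $\Gamma$-graded base rings.

\begin{lemma}\label{cross}
Let $R$ be active on $\eps$.
\begin{enumerate}
\item If the set of values of $R'\in S$ on the lattice vertices of $\eps\cap Q(R)$ is $\{0,1\}$, then $t_{e,R}\,P_{R'}\subseteq\CC$ for all $e$.
\item If $R'\neq R$ is also active on $\eps$ and $R'|_\eps=R|_\eps$, then $R$ and $R'$ cross.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monomial of degree $R'$ contains a variable whose degree $R''$ does not vanish on all these vertices. Since $0\le R''\le R'$ on $\sigma$, the set of values of $R''$ is again $\{0,1\}$. A line contains at most two vertices of a polygon. Hence there are exactly four lattice vertices, and $R''$ cuts $R$.

(2) By symmetry, assume $R'-R\notin S$. As a function on $Q(R)$, the degree $R'$ is then non-negative, equal to $1$ on $\eps$, and smaller than $1$ somewhere. Suppose that $R'$ does not cut $R$.

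Consider a 2-face of $Q(R)$ on which $R'$ has maximum $1$, attained only at a vertex or along a compact edge. This face is compact, because $R'\geq0$ on the tail cone. It is not active. Otherwise $R'$ would take both values $0$ and $1$ on its at least four lattice vertices, and would cut $R$.

Let $v$ be a vertex of $\eps$. The edges along which $R'$ decreases from $v$ are compact. They correspond to the vertices of the vertex figure that lie in an open half-space, and these span a non-empty connected graph. Adjacent ones lie in a 2-face of the above kind. So all these edges carry the same form $t_v$.

Each edge $e=[v,w]$ of $\eps$ lies in a 2-face on which $R'$ is maximal exactly along $e$, since $R'$ is not minimal on $e$. This gives $t_v=t_{e,R}=t_w$. Hence $R$ is not active on $\eps$, a contradiction.
\end{proof}

\section{Frames and cells}

\subsection{}
Let $\Lambda$ be an Artinian base ring. Put $K:=\Lambda[M]$, graded by total degree, and $K_a:=\Lambda[\chi^m\mid m(a)\geq0]$. Let $G$ be the group of graded $\Lambda$-automorphisms of $K$ that are the identity modulo $\fm$, and let $G_a$ be the stabilizer of $K_a$. Write $\partial_n\chi^m:=m(n)\chi^m$. The exponential identifies $G$ and $G_a$ with the nilpotent Lie algebras
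\[
\fg=\bigoplus_{R\neq0}\Lambda_R\chi^{-R}\otimes N_\C,
\qquad
\fg_a=\bigoplus_{R\neq0}\Lambda_R\chi^{-R}\otimes N_a(R),
\]
where $n\in N_\C$ acts as $\partial_n$, and
\[
N_a(R):=\begin{cases}N_\C&\text{if }R(a)=0,\\ \C a&\text{if }R(a)=1,\\ 0&\text{if }R(a)\geq2.\end{cases}
\]
In particular, a surjection of base rings induces surjections on $G$, on $G_a$, and on $G_a\cap G_b$.

\begin{defX}
A \emph{gluing datum} is a family of cosets $g_aG_a$, one for each generator, such that $g_aG_a\cap g_bG_b\neq\emptyset$ for every 2-face $e=\langle a,b\rangle$ of $\sigma$. The elements of this intersection are the \emph{frames} of $e$.
\end{defX}

\begin{lemma}\label{glue}
For each gluing datum, $A:=\bigcap_ag_a(K_a)$ is a negative deformation. This construction commutes with base change and identifies gluing data modulo $G$ with isomorphism classes of negative deformations. If $A$ extends along a surjection $\Lambda'\to\Lambda$ of Artinian base rings, then the gluing datum lifts.
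\end{lemma}

\begin{proof}
Let $U\subseteq Y$ be the union of the charts of the 2-faces. Its complement has codimension at least three, and $Y$ is Cohen--Macaulay. Hence $H^0(U,\CO)=\C[S]$ and $H^1(U,\CO)=0$. So restriction and global sections identify the deformations of $Y$ with those of $U$, cf.\ \cite{Sc2}.

The charts are smooth and affine, so their deformations are equivariantly trivial. A trivialization over the big torus, unique up to $G$, turns the ring of the chart of $a$ into a subring $g_a(K_a)\subseteq K$. A trivialization over the chart of $e$ is then a frame $g_e$. Conversely, the rings $g_a(K_a)\cap g_b(K_b)=g_e(K_a\cap K_b)$ glue to a deformation of $U$. The last assertion follows because elements of $G$ lift.
\end{proof}

\subsection{}
For a 3-face $\eps$ of $\sigma$, consider the polyhedron
\[
\Pi_\eps:=\conv\{\text{generators of }\eps\}+\eps .
\]
Its compact facets are called \emph{cells}, and their edges are called \emph{sides}. A facet meeting the interior of $\eps$ is compact, since its supporting form is positive on all generators. Thus the cones over the cells subdivide $\eps$ without new rays. In a cross-section of $\eps$, this is a dissection of a polygon by non-crossing diagonals. Each side is either such a diagonal or corresponds to a 2-face of $\sigma$.

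If $\eps$ is $R$-positive, then $R\geq1$ on $\Pi_\eps$. So the lattice vertices of $\eps\cap Q(R)$ span a cell as soon as there are three of them. If $R$ is active on $\eps$, we also call it \emph{active} on this cell, and on no other cell of $\eps$. By Lemma \ref{cross}(2), distinct degrees that are active on the same cell cross.

The dissection does not depend on $R$, but it is compatible with every $V(R)$.

\begin{lemma}\label{extend}
The forms $t_{e,R}$ extend to forms $t_{s,R}$, indexed by all $R$-positive sides $s$, such that the following holds for each cell $c\subset\eps$.
\begin{enumerate}
\item If $R$ is not active on $c$, then all $R$-positive sides of $c$ carry the same form.
\item If $R$ is active on $c$, then $\sum_{s\subset c}t_{s,R}^kd_s=p^R_{\eps,k}$ for all $k$, where the $d_s$ are the oriented side vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagonal lies in only one 3-face, so we may treat each $\eps$ separately. If $\eps$ is $R$-positive but not active, we extend by the common form. If $R$ is active on $c\subset\eps$, then each side of $c$ cuts off an arc of $\partial\eps$ on which $t_{e,R}$ is constant. We assign this constant to that side and to all diagonals behind it.

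Finally, let $R$ vanish on some generator of $\eps$. The generators with $R>0$ form a path in $\partial\eps$. At a generator $a$ with $R(a)=1$, the function $R$ is not minimal on $\Pi_\eps$, so it decreases along some edge. This edge is a side joining $a$ to a generator with $R=0$. Cut $\eps$ along these sides, none of which is $R$-positive. Each piece meets the path in a subpath without inner lattice vertices. Along it $t_{e,R}$ is constant, and we use this constant for the $R$-positive sides in the piece.
\end{proof}

\subsection{}\label{corner}
Let $\Lambda$ be an Artinian graded quotient of $P/\CC$, and let $c\subset\eps$ be a cell. For each $R$ active on $c$, suppose we are given
\[
x_R\in\chi^R+\sum_{R'\neq0,\ R'|_c=0}\Lambda_{R'}\chi^{R-R'}.
\]
This is a unit of $K$, and $\partial_ax_R=x_R$ for all vertices $a$ of $c$. For the two sides $s,s'$ of $c$ at a vertex $a$, define
\begin{equation}\label{eqE}
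E_{s,s'}:=\exp\Big(\sum_{R\text{ active on }c}(t_{s',R}-t_{s,R})\,x_R^{-1}\partial_a\Big)\in G_a .
\end{equation}
Number the sides cyclically as $s_0,s_1,\dots,s_l=s_0$, with vectors $d_i$, and put $\mu_c:=E_{s_0,s_1}\cdots E_{s_{l-1},s_l}$.

\begin{lemma}\label{mono}
With $q_{R,k}:=\sum_{i=1}^l(t_{s_i,R}-t_{s_0,R})^kd_i$, we have
\[
\log\mu_c=\sum_{R\text{ active on }c}\ \sum_{k\geq2}\frac{(-1)^k}{k}\,x_R^{-k}\,\partial_{q_{R,k}} .
\]
\end{lemma}

\begin{proof}
Products of parameters of two different active degrees vanish in $\Lambda$. So we may treat one degree at a time, and we drop $R$ from the notation. The automorphism $\exp(\alpha x^{-1}\partial_a)$ sends $x$ to $x+\alpha$ and $\chi^m$ to $\chi^m(1+\alpha/x)^{m(a)}$. Hence the product of the first $i$ factors of $\mu_c$ sends $x$ to $x+t_i-t_0$. With $a_i:=s_{i-1}\cap s_i$, so that $d_i=a_{i+1}-a_i$, we obtain
\[
\frac{\mu_c(\chi^m)}{\chi^m}
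=\prod_{i=1}^l\Big(\frac{x+t_i-t_0}{x+t_{i-1}-t_0}\Big)^{m(a_i)}
=\prod_{i=1}^l\Big(1+\frac{t_i-t_0}{x}\Big)^{-m(d_i)}.
\]
Now take logarithms, and use $\partial_{d_i}x=0$ and $q_{R,1}=0$.
\end{proof}

\section{A flat family}

\begin{theorem}\label{flat}
The recursion below defines a negative deformation of $Y$ over $P/(\CJ+\CC)$.
\end{theorem}

Lemma \ref{mono} governs the gluing around a cell. If $\dim\sigma\geq4$, there are also loops of cells around a generator. To control them, we measure all gluing maps at a generator against global functions on the family constructed so far.

\subsection{}\label{tau}
Fix representatives $g_a$ of a gluing datum over $\Lambda$, and homogeneous lifts $\vartheta_R\in A$ of the functions $\chi^R$, $R\in S$. Let $D_a$ be the free $\Lambda$-module with basis $\chi^{-R}\partial_a$, where $R\in S$ and $R(a)=1$. The formula
\[
[\chi^{-R'}\partial_n,\ \chi^{-R}\partial_a]=\chi^{-R-R'}\big(R'(a)\,\partial_n-R(n)\,\partial_a\big)
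\]
shows that $D_a$ is abelian and normalized by $G_a$.

Split $\fg_a=\fg_a^0\oplus\fg_a^1$ according to the value $R(a)$. Then $\fg_a^0$ is a subalgebra, and $\fg^1_a$ is the degree zero part of $D_a$. So each $h\in G_a$ lies in $\exp(\zeta(h))\exp(\fg_a^0)$ for a unique $\zeta(h)\in\fg_a^1$, and
\begin{equation}\label{eqzeta}
\zeta(hk)=\zeta(h)+h\,\zeta(k)\,h^{-1}.
\end{equation}

If $R(a)=1$, then $f:=g_a^{-1}(\vartheta_R)$ lies in $K_a$. Therefore $\partial_af$ has the form $\chi^R(1+\sum\lambda_{R'}\chi^{-R'})$ with $\lambda_{R'}\in\fm$ and $R'(a)=0$. Define
\[
\delta_{a,R}:=(\partial_af)^{-1}\partial_a .
\]
This is the unique element of $D_a$ that sends $f$ to $1$. By uniqueness,
\begin{equation}\label{eqdelta}
h^{-1}\delta_{a,R}\,h=\big(\partial_a((g_ah)^{-1}\vartheta_R)\big)^{-1}\partial_a\qquad\text{for }h\in G_a.
\end{equation}
As $\fm$ is nilpotent, the $\delta_{a,R}$ form another homogeneous basis of $D_a$. We define $\tau_{a,R}(h)\in\Lambda_R$ by
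\[
\zeta(h)=\sum_{R(a)=1}\tau_{a,R}(h)\,\delta_{a,R}.
\]

\subsection{}
Let $\Lambda$ be an Artinian graded quotient of $P/(\CJ+\CC)$.

\begin{defX}
A \emph{model} over $\Lambda$ consists of elements $g_a$ and $\vartheta_R$ as in (\ref{tau}), together with elements $g_{c,s}\in g_aG_a\cap g_bG_b$ for every cell $c$ and every side $s=[a,b]$ of $c$. We put $h_{a,c,s}:=g_a^{-1}g_{c,s}\in G_a$ and require:
\begin{itemize}
\item[(M1)] Let $R$ be active on $c$, and write $g_{c,s}^{-1}(\vartheta_R)=\sum_{R'\in S}\lambda_{R'}\chi^{R-R'}$. Then only degrees with $R'\leq1$ on $c$ occur. The sum $x_{c,R}$ of the terms with $R'|_c=0$ does not depend on $s$.
\item[(M2)] For adjacent sides of $c$ we have $g_{c,s'}=g_{c,s}E_{s,s'}$, where \eqref{eqE} is formed with the $x_{c,R}$.
\item[(M3)] If $R(a)=1$ and $s\ni a$ is $R$-positive, then $\tau_{a,R}(h_{a,c,s})=t_{s,R}$.
\end{itemize}
\end{defX}

Over $\Lambda=\C$ there is the trivial model.

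\subsection{}\label{small}
Let $\Lambda'$ be an Artinian graded quotient of $P/\CC$. Let $R_0\neq0$ be a degree such that $W:=\Lambda'_{R_0}$ satisfies $\fm'W=0$. Assume that $\CJ$ vanishes in $\Lambda:=\Lambda'/W$ and that a model over $\Lambda$ is given. We write $G',G'_a$ for the groups over $\Lambda'$, and \emph{positive} means $R_0$-positive.

The kernel of $G'\to G$ is central. We identify it with $W\otimes N_\C$. The kernel of $G_a'\to G_a$ is $W\otimes N_a(R_0)$.

Since $\fm'$ is a $\Lambda$-module, the given model already determines some objects over $\Lambda'$. First, \eqref{eqE} defines lifts $E'_{s,s'}$ and hence $\mu'_c$. Second, for $h'\in G_a'$ the element $\zeta(h')$ lies in $\fm'\otimes_\Lambda D_a$, on which $G_a'$ acts through $G_a$. So its coordinates $\tau_{a,R}(h')\in\Lambda'_R$ are defined.

Since $\CJ\Lambda'\subseteq W$, Lemmas \ref{extend}(2) and \ref{mono} show that $\mu_c'\in W\otimes N_\C$, and that for $c\subset\eps$
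\begin{equation}\label{eqmu}
\mu'_c=\begin{cases}\frac{(-1)^k}{k}\,p^R_{\eps,k}&\text{if $R_0=kR$ with $R$ active on $c$},\\[0.5ex] 0&\text{otherwise.}\end{cases}
\end{equation}
Here $R$ is determined by $R_0$, because it is primitive.

\begin{lemma}\label{rules}
Let $s=[a,b]$ be a side of $c$, and let $h'\in G'_a$ lift $h:=h_{a,c,s}$. Let $R(a)=1$ and $R(b)>0$.
\begin{enumerate}
\item If $k\in G_a'\cap G_b'$, then $\tau_{a,R}(h'k)=\tau_{a,R}(h')$.
\item If the other side $s'$ of $c$ at $a$ is $R$-positive too, then
\[
\tau_{a,R}(h'E'_{s,s'})=\tau_{a,R}(h')+t_{s',R}-t_{s,R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D\subseteq D_a$ be spanned by the $\chi^{-R_1}\partial_a$ with $R_1(b)=0$. The splitting of $\fg_a'$ induces one of $\fg_a'\cap\fg_b'$, and $a\in N_b(R_1)$ only if $R_1(b)=0$. Hence $\zeta(k)\in\fm'\otimes D$.

For such $R_1$, the element $g_{c,s}^{-1}(\vartheta_{R_1})$ lies in $K_b$. So it involves only monomials $\chi^{R_1-R'}$ with $R'(b)=0$. By \eqref{eqdelta}, the elements $h^{-1}\delta_{a,R_1}h$ lie in $D$, and therefore form a basis of $D$. Thus $h\zeta(k)h^{-1}$ involves only the $\delta_{a,R_1}$ with $R_1(b)=0$. Now apply \eqref{eqzeta}.

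(2) Let $R_1$ be active on $c$. By (M1), the difference $\partial_a(g_{c,s}^{-1}\vartheta_{R_1})-x_{c,R_1}$ consists of terms $\lambda_{R'}\chi^{R_1-R'}$ for which $R'$ has the set of values $\{0,1\}$ on the vertices of $c$. By Lemma \ref{cross}(1), these coefficients annihilate $t_{s',R_1}-t_{s,R_1}\in\fm'$. So \eqref{eqdelta} gives
\[
h\,\zeta(E'_{s,s'})\,h^{-1}=\sum_{R_1\text{ active on }c}(t_{s',R_1}-t_{s,R_1})\,\delta_{a,R_1}.
\]
By \eqref{eqzeta}, this proves the claim if $R$ is active on $c$. It also does so otherwise, since then $t_{s',R}=t_{s,R}$ by Lemma \ref{extend}(1).
\end{proof}

\subsection{}\label{cochain}
For a positive side $s=[a,b]$ of $c$, we define a distinguished lift $h'_{a,c,s}\in G_a'$ of $h_{a,c,s}$. If $R_0(a)\geq2$, there is only one lift. If $R_0(a)=1$, there is exactly one with $\tau_{a,R_0}(h'_{a,c,s})=t_{s,R_0}$, and we take it.

Let $\tilde c$ be another cell containing $s$. Since $N_a(R_0)\cap N_b(R_0)=0$, the element $g_{c,s}^{-1}g_{\tilde c,s}$ has a unique lift $k\in G_a'\cap G_b'$. Lemma \ref{rules}, or uniqueness if $R_0(a)\geq2$, yields
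\begin{equation}\label{eqcomp}
h'_{a,\tilde c,s}=h'_{a,c,s}\,k
\qquad\text{and}\qquad
h'_{a,c,s'}=h'_{a,c,s}\,E'_{s,s'} ,
\end{equation}
the latter whenever both sides $s,s'$ of $c$ at $a$ are positive.

Now choose arbitrary lifts $g_a'\in G'$, and define $z_{ab}\in W\otimes N_\C$ by
\[
g_a'\,h'_{a,c,s}=g_b'\,h'_{b,c,s}\,z_{ab}.
\]
The first equation of \eqref{eqcomp} holds at $a$ and $b$ with the same $k$, so $z_{ab}$ does not depend on $c$. Thus $z$ is a 1-cochain on the positive sides. Changing the lifts $g_a'$ alters it by an arbitrary coboundary. Applying the second equation around a positive cell $c$ gives
\begin{equation}\label{eqz}
z(\partial c)=\mu'_c .
\end{equation}

\begin{proposition}\label{lift}
If $\CJ\Lambda'=0$, then the model lifts to $\Lambda'$.
\end{proposition}

\begin{proof}
\emph{Step 1: We may assume $z=0$.}
By \eqref{eqmu}, all $\mu_c'$ are trivial. Summing \eqref{eqz} over the cells of a positive 3-face shows that $z$ restricts to a cocycle on the complex of compact faces of $Q(R_0)$. This complex is contractible. So we can choose the $g_a'$ such that $z$ vanishes on all positive 2-faces of $\sigma$.

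Consider a positive diagonal of a 3-face $\eps$. The generators of $\eps$ with $R_0=0$ span a face, so they all lie on one side of the diagonal. The other side consists of positive cells. Summing \eqref{eqz} over them shows that $z$ vanishes on the diagonal.

\emph{Step 2: The elements $g'_{c,s}$.}
On positive sides put $g'_{c,s}:=g_a'h'_{a,c,s}=g_b'h'_{b,c,s}$. The positive sides of a cell are consecutive, and (M2) holds among them by \eqref{eqcomp}. If $c$ has no positive side, then it has at most one positive vertex $a$. In that case we choose one side $s$, through $a$ if $a$ exists, and lift $g_{c,s}$, inside $g_a'G_a'$ if $a$ exists.

In both cases we define the remaining $g'_{c,s}$ by (M2). This is consistent because $\mu_c'$ is trivial. At a positive vertex $a$ of $c$, one of the two elements lies in $g_a'G_a'$, and the other differs from it by $E'_{s,s'}\in G_a'$. At a vertex with $R_0(a)=0$, the group $G_a'$ contains the whole kernel of $G'\to G$, so every lift lies in $g_a'G_a'$.

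Every 2-face of $\sigma$ gives a side of some cell. So we have a gluing datum over $\Lambda'$. By Lemma \ref{glue}, its algebra $A'$ surjects onto $A$, and we choose homogeneous lifts $\vartheta_R'\in A'$ of the $\vartheta_R$.

\emph{Step 3: The axioms.}
Condition (M3) is unchanged in degrees $R\neq R_0$, and it holds in degree $R_0$ by construction. Condition (M2) holds because $E'_{s,s'}$ depends on the $x_{c,R}$ only modulo $W$.

In (M1), the only new term of $(g'_{c,s})^{-1}(\vartheta'_R)$ is $\lambda_s\chi^{R-R_0}$ with $\lambda_s\in W$. By Lemma \ref{cross}(1) and $\fm'W=0$, the derivation $\log E'_{s,s'}$ sends $(g'_{c,s})^{-1}(\vartheta'_R)$ to
\[
\sum_{R_1\text{ active on }c}(t_{s',R_1}-t_{s,R_1})\,x_{c,R}/x_{c,R_1}.
\]
This involves only monomials $\chi^{R-R'}$ with $R'\equiv1$ on $c$, and the derivation kills these. So $\lambda_s$ is independent of $s$, unless $R_0\equiv1$ on $c$. This settles the case $R_0|_c=0$. If $R_0(a)\geq2$ at a vertex $a$ of $c$, choose $s\ni a$. Then $(g'_{c,s})^{-1}(\vartheta'_R)\in K'_a$ forces $\lambda_s=0$. In the remaining cases (M1) imposes no condition on $\lambda_s$.
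\end{proof}

\subsection{}\label{trunc}
List $S\setminus0=\{R^{(1)},R^{(2)},\dots\}$ by non-decreasing value on a fixed interior point of $\sigma$. The spaces $\ft_i:=\bigoplus_{j>i}P_{R^{(j)}}$ are ideals with $\fm\ft_{i-1}\subseteq\ft_i$. Proposition \ref{lift} gives compatible models over all the rings
\[
\Lambda^{(i)}:=P/(\CJ+\CC+\ft_i).
\]
Their algebras stabilize in each degree. The limit is an algebra over $P/(\CJ+\CC)$ that is free with basis $(\vartheta_R)_{R\in S}$. This proves Theorem \ref{flat}.

\section{The Kodaira--Spencer map}

\subsection{}\label{first}
We recall the description of $T^1_Y(-R)$ in terms of frames. Let $\Lambda=\C[\lambda]/(\lambda^2)$ with $\deg\lambda=R$, so that $G=N_\C$. A gluing datum is a family of cosets $\xi_a+N_a(R)$. Only the $R$-positive 2-faces $e$ impose a condition, and each of them has a unique frame $\xi_e$. Put
\[
t_e:=R(\xi_e).
\]
If $e,e'$ meet in the vertex $v_a=a/R(a)$, then $\xi_e-\xi_{e'}=(t_e-t_{e'})v_a$, and this difference vanishes if $R(a)\geq2$. Summing around the compact 2-faces gives $t\in V(R)$.

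Conversely, let $t\in V(R)$. By contractibility there are $w_a\in R^\perp$ with $w_b-w_a=t_e(v_b-v_a)$ along all compact edges. Then $\xi_e:=t_ev_a-w_a$ defines a gluing datum with $R(\xi_e)=t_e$. Finally, $t$ is constant if and only if all $\xi_e$ agree, that is, if and only if the deformation is trivial. This is the identification used in (\ref{mink}).

\begin{theorem}\label{KS}
The Kodaira--Spencer map of the family of Theorem \ref{flat} is the identity of $\bigoplus_{R\in S\setminus0}T^1_Y(-R)$.
\end{theorem}

\begin{proof}
Since $\CJ+\CC\subseteq\fm^2$, this space is the tangent space of the base. Restrict the model to a tangent vector $t\in V(R)$ in the chosen complement. For a compact edge $e$ at $a$, we have $\xi_e=\xi_a+t_ea$ if $R(a)=1$, by (M3), and $\xi_e=\xi_a$ if $R(a)\geq2$. In both cases $R(\xi_e)-t_e$ is the same for all compact edges at $a$. By connectedness it is constant.
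\end{proof}

\section{The obstruction map}

\begin{theorem}\label{main}
After a graded automorphism of $P$ that is the identity modulo $\fm^2$, we have $\fa+\CC=\CJ+\CC$. Over this subscheme, the miniversal negative deformation restricts to the family of Theorem \ref{flat}.
\end{theorem}

It remains to show that every Minkowski equation is an actual obstruction.

\begin{proposition}\label{obst}
In the situation of {\rm(\ref{small})}, suppose that the deformation given by the model extends to $\Lambda'$. Then $\CJ\Lambda'=0$.
\end{proposition}

\begin{proof}
Assume $p^R_{\eps,k}\neq0$ over $\Lambda'$. Then $R$ is active on $\eps$, and $R_0=kR$ with $k\geq2$. In particular, $R_0\geq2$ on all generators of $\eps$. Exactly one cell of $\eps$ contributes in \eqref{eqmu}. So \eqref{eqz} gives
\[
z(\partial\eps)=\tfrac{(-1)^k}{k}\,p^R_{\eps,k}\neq0
\]
for every choice of the $g_a'$.

By Lemma \ref{glue}, we can choose the $g_a'$ so that they form a gluing datum. Let $e=\langle a,b\rangle$ be a 2-face of $\eps$, and $c$ a cell adjacent to it. Since $G_a'\cap G_b'\to G_a\cap G_b$ is surjective, $e$ has a frame $g'$ lifting $g_{c,e}$. Lifts to $G'_a$ and $G'_b$ are unique here, so $g_a'h'_{a,c,e}=g'=g_b'h'_{b,c,e}$. Hence $z$ vanishes along $\partial\eps$, a contradiction.
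\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By versality, our family is induced by a graded homomorphism $P/\fa\to P/(\CJ+\CC)$. Lift it to a graded endomorphism of $P$. By Theorem \ref{KS}, this is the identity modulo $\fm^2$, hence an automorphism. We may therefore assume that $\fa\subseteq\CJ+\CC$ and that our family is a restriction of the miniversal one.

Suppose that $\fa+\CC\neq\CJ+\CC$, and let $R^{(i)}$ be the first degree of (\ref{trunc}) in which these ideals differ. Then $\Lambda':=P/(\fa+\CC+\ft_i)$ is an extension of $\Lambda^{(i-1)}$ as in (\ref{small}), with $\CJ\Lambda'\neq0$. The miniversal family extends ours to $\Lambda'$. This contradicts Proposition \ref{obst}.
\end{proof}

\begin{corollary}\label{cor}
If no two degrees in $\Gamma$ with $T^1_Y(-R)\neq0$ cross, then $B_\Gamma\cong\prod_{R\in\Gamma\setminus0}\bM(R)$. This holds in cases {\rm(1)} and {\rm(2)} of Theorem A. If all 3-faces of $\sigma$ are simplicial, then $\fa=0$.
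\end{corollary}

\begin{proof}
Setting the variables with degree outside $\Gamma$ equal to zero kills $\CC$. This gives the first claim.

Suppose that $R'$ cuts $R$ on $\eps$. Then some generator has $R(a)=1$ and $R'(a)=0$. This is impossible in case (1), where all degrees vanish on the same generators.

In case (2), the generators of $\eps$ lie in an affine plane. Four of them lie in $[R=1]$, so all of them do. Thus $\eps\cap Q(R)$ is a lattice quadrilateral with two primitive edges on the adjacent lattice lines $[R'=0]$ and $[R'=1]$. It is a unit square, so $\eps$ defines a node, which was excluded.

If all 3-faces are simplicial, then none is active, and $\CJ=\CC=0$.
\end{proof}

\subsection{}
In case (1) the recursion has a closed solution. Work over the Artinian graded quotients of $\CO(B_\Gamma)$. If $\Gamma$ vanishes on $a$, then $G_a=G$ and $g_a(K_a)=K_a$. For the other generators, $\fg_a^0=0$ and $\delta_{a,R}=\chi^{-R}\partial_a$. For a 2-face $e=\langle a,b\rangle$ spanned by two of the latter, (M3) therefore says that $h_{a,e}:=h_{a,c,e}$ is given by
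\[
h_{a,e}(\chi^m)=\chi^m\Big(1+\sum_{R\in\Gamma,\ R(a)=1}t_{e,R}\,\chi^{-R}\Big)^{m(a)} .
\]
The rule $g_b=g_a\,h_{a,e}\,h_{b,e}^{-1}$ determines these $g_a$ up to a common left factor. The versal family in the degrees $-\Gamma$ is given by the algebras $\bigcap_ag_a(K_a)$.

\section{Murphy's law}

This section is independent of Sections 3--6, and we reuse some letters.

\begin{theorem}\label{murphy}
Let $X$ be a scheme of finite type over $\Q$, and let $\xi\in X(\C)$. There is an affine toric variety $Y$, smooth in codimension two and with only nodes in codimension three, such that an open subscheme of $B$ has a smooth morphism to $X_\C$ whose image contains $\xi$.
\end{theorem}

For such $Y$, every active face is a parallelogram. Opposite edges then carry the same parameter, so $\CJ=0$. Hence Theorem \ref{murphy} implies Theorem B.

\subsection{}\label{config}
Take a finite simple graph without isolated vertices, and orient its edges $j=(\alpha,\beta)$. Attach a finite set $I_\alpha$ to each vertex and a set of four \emph{marks} to each edge. The marks of $j$ \emph{belong} to $\alpha$ and to $\beta$, and we fix injections $\nu\mapsto\alpha(\nu)\in I_\alpha$ and $\nu\mapsto\beta(\nu)\in I_\beta$ on them. We assume that every element of $I_\alpha$ is of the form $\alpha(\nu)$.

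Let $M_{0,I_\alpha}$ be the space of configurations of distinct points on $\mathbb P^1$, indexed by $I_\alpha$, modulo $\mathrm{PGL}_2$. Each edge singles out a quadruple at both of its ends. Let $\CK\subseteq\prod_\alpha M_{0,I_\alpha}$ be the subscheme on which the two cross-ratios agree for every edge.

We also need an affine version. Take coordinates $t_{\alpha,i}$ for $i\in I_\alpha$, with one of them set to zero for each $\alpha$, and coordinates $p_j,p_j',q_j$. Put
\[
F_j(f,f'):=ff'+p_jf+p_j'f'+q_j .
\]
Let $\CN$ be the scheme defined by
\begin{equation}\label{eqN}
F_j\big(t_{\alpha,\alpha(\nu)},\,t_{\beta,\beta(\nu)}\big)=0\qquad\text{for all marks $\nu$ of all }j=(\alpha,\beta).
\end{equation}

\begin{lemma}\label{staudt}
For a suitable graph, an open subscheme of $\CN$ has a smooth morphism to $X_\C$ whose image contains $\xi$.
\end{lemma}

\begin{proof}
Let $\CN^\circ\subseteq\CN$ be the locus where, for each $\alpha$, the $t_{\alpha,i}$ are distinct. Three points of $\mathbb P^1\times\mathbb P^1$ with distinct first and distinct second coordinates lie on a unique $(1,1)$-curve, the graph of a projectivity. A fourth point lies on it if and only if the two cross-ratios agree. This holds over any base, as one sees by moving the three points to $(0,0),(1,1),(\infty,\infty)$. The curve has an equation $F_j$ if and only if the projectivity moves $\infty$, which is true for general representatives of the configurations. So $\CN^\circ\to\CK$ is smooth and surjective.

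Next, consider any system of equations of the forms
\begin{equation}\label{eqelem}
s+s'=1,\qquad ss'=s''
\end{equation}
in variables with values in $\C\setminus\{0,1\}$. We claim that it defines a scheme of type $\CK$. After adding equations $s+s'=1$ with new variables $s'$, we may assume that each variable occurs. Represent each variable $s$ by a vertex with the points $(\infty,0,1,s)$.

For $s+s'=1$, take a new vertex with four points, and join it to the two variables by the quadruples $(\infty,0,1,s)$ and $(\infty,1,0,s)$. For $ss'=s''$, take a vertex with five points, and join it to the three variables by $(\infty,0,1,s)$, $(\infty,0,s,s'')$ and $(\infty,0,1,s'')$. Multiple edges are removed by subdividing them with four-point vertices. This proves the claim.

It remains to reduce $(X,\xi)$ to the form \eqref{eqelem}. Embed an affine neighbourhood of $\xi$ so that no coordinate vanishes at $\xi$. Write each equation as $m_1+\dots+m_k=m_1'+\dots+m_l'$ with monomials of coefficient one. Adjoin a free variable $\omega$ with a general value, and new variables for the partial sums $\omega+m_1+\dots+m_i$ and $\omega+m_1'+\dots+m_i'$. Now all variables are units at our point, and all equations read $m=m'$ or $m+m'=m''$ with monomials $m,m',m''$.

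Replace $m+m'=m''$ by $s+s'=1$, $sm''=m$ and $s'm''=m'$. The new variables have values different from $0$ and $1$. Replace every other variable by a product of two new ones with values different from $0$ and $1$. Finally, for an equation $s_1\cdots s_k=s_1'\cdots s_l'$, adjoin a free variable $\omega'$ with a general value. Introduce variables for the partial products $\omega's_1\cdots s_i$ and $\omega's'_1\cdots s'_i$, using a single variable for the two full products. Each step gives a scheme that is smooth over the previous one, and the result has the form \eqref{eqelem}.
\end{proof}

\subsection{}\label{constr}
We now construct $Y$. Take variables $x_\nu$ for the marks, $z_\alpha$ for the vertices, and $u_j,v_j$ for the edges. Let $x_\alpha$ be the product of the $x_\nu$ over the marks belonging to $\alpha$, and $x_j$ the product over the marks of $j$. Put $f_\alpha:=x_\alpha z_\alpha$ and $w_j:=x_ju_j$. Define $Z$ by
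\[
u_jv_j=f_\alpha f_\beta/x_j\qquad\text{for all }j=(\alpha,\beta).
\]
The right-hand sides are squarefree monomials, since the graph is simple. The ring $\CO(Z)$ is free over $\C[x]$, with basis the monomials in $z,u,v$ divisible by no $u_jv_j$. Solving for the $v_j$ turns these into distinct Laurent monomials in $z,u$ times monomials in $x$. So $\CO(Z)$ is an affine semigroup algebra and a complete intersection.

Consider a point of $Z$ where exactly $k$ of the variables $x,z$ vanish, and where $u_j=v_j=0$ for exactly $l$ edges. Its orbit has codimension $k+l$, and the equations of the other edges can be eliminated. If $k+l\leq3$, the only singular cases are $(k,l)=(2,1)$ and $(1,2)$, and both are transversal nodes. Thus $Z$ is normal, smooth in codimension two, and has only nodes in codimension three.

A \emph{conflict} is a pair $\kappa=\{\nu,\nu'\}$ of marks belonging to a common vertex $\alpha$, with $\alpha(\nu)\neq\alpha(\nu')$. The four marks of an edge are pairwise in conflict. Two marks with $\alpha(\nu)=\alpha(\nu')$ are not in conflict, since they have no second vertex in common.

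For each conflict $\kappa$, take four new variables $y_\kappa=(y_{\kappa,1},\dots,y_{\kappa,4})$ and a copy of $\C^*$. It acts with weight $1$ on $x_\nu$ and $x_{\nu'}$, with weight $-1$ on $y_\kappa$, and trivially on the other $x$ and $y$. Its weights on $z,u,v$ are chosen to make all $f_\alpha,w_j,v_j$ invariant, so they are $\leq0$. Let $H$ be the product of these groups, and define
\[
Y:=\Spec\big(\CO(Z)[y]\big)^H .
\]
This is a normal affine toric variety without non-constant units.

Let $\hat Y\subseteq\Spec\CO(Z)[y]$ be the open set where $(x_\nu,x_{\nu'})\neq0$ and $y_\kappa\neq0$ for every conflict. The smallest toric chart around a point of $\hat Y$ is the non-vanishing locus of a monomial. We can make this monomial invariant by multiplying it first by high powers of the non-vanishing $x$, and then by powers of non-vanishing $y$. Moreover, $H$ acts freely on the $y$-coordinates. So $\hat Y$ is an $H$-torsor over an open subset $Y^\circ\subseteq Y$, and it is the full preimage of $Y^\circ$.

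If $x_\nu=x_{\nu'}=0$ at a point, then by the signs of the weights its $H$-orbit closure meets $[y_\kappa=0]$. So $Y\setminus Y^\circ$ is covered by the images of the sets $[y_\kappa=0]$. The invariant monomials
\[
x_\nu\,y_{\kappa,i}\prod_{\kappa'\ni\nu,\ \kappa'\neq\kappa}y_{\kappa',1}\qquad(i=1,\dots,4)
\]
show that the orders of vanishing along the four divisors $[y_{\kappa,i}=0]$ are linearly independent in $N$. Hence these images have codimension at least four. It follows that $Y$ has the required singularities, and that
\begin{equation}\label{eqvan}
H^1(Y^\circ,\CO)=H^2(Y^\circ,\CO)=0 .
\end{equation}

\begin{proposition}\label{BN}
For this $Y$ we have $B\cong\CN$.
\end{proposition}

\begin{proof}
Give $t_{\alpha,i}$ the degree of $f_\alpha$, and make $F_j(f_\alpha,f_\beta)$ homogeneous. We show that, for Artinian base rings $\Lambda$, graded maps $\CO(\CN)\to\Lambda$ correspond bijectively to negative deformations over $\Lambda$.

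By \eqref{eqvan}, the deformations of $Y$ are those of $Y^\circ$, and the torsor $\hat Y$ lifts to each of them, uniquely up to isomorphism. So we may classify torus-equivariant deformations of $\hat Y$ over $\Lambda$ instead. For a conflict-free set $C$ of marks, let $\hat Y_C\subseteq\hat Y$ be the locus where $x_\nu\neq0$ for all $\nu\notin C$. These sets cover $\hat Y$. Each is the product of an affine variety with copies of $\C^4\setminus0$, so $H^1(\hat Y_C,\CO)=0$.

\emph{Step 1: The family over $\CN$.}
Put $t_{\alpha,C}:=t_{\alpha,\alpha(\nu)}$ if some $\nu\in C$ belongs to $\alpha$, and $t_{\alpha,C}:=0$ otherwise. Define
\[
A_C\subseteq\Lambda[x^{\pm1},y,f,w,v]\big/\big(w_jv_j-F_j(f_\alpha,f_\beta)\big)_j
\]
as the subalgebra generated by $x,y,v$, the $x_\nu^{-1}$ with $\nu\notin C$, and
\begin{equation}\label{eqgen}
z_\alpha:=(f_\alpha-t_{\alpha,C})/x_\alpha,\qquad u_j:=w_j/x_j .
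\end{equation}
Its relations are
\[
u_jv_j=F_j(x_\alpha z_\alpha+t_{\alpha,C},\ x_\beta z_\beta+t_{\beta,C})/x_j .
\]
The division is possible by \eqref{eqN} if $C$ contains a mark of $j$, and $x_j$ is a unit otherwise. The same monomials as for $Z$ form a basis, so $A_C$ is flat. These algebras are compatible with localization and glue to a deformation of $\hat Y$.

\emph{Step 2: Invariant monomials.}
Let a monomial of $\CO(Z)[x^{-1}]$ be $H$-invariant. Write it as $x^\gamma$ times a monomial in $f,w,v$. Then $\gamma_\nu+\gamma_{\nu'}=0$ for all conflicts. Every mark lies in a triangle of conflicts, so $\gamma=0$. Thus the invariants not involving $y$ form the ring
\[
\C[f,w,v]/(w_jv_j-f_\alpha f_\beta)_j,
\]
whether or not the $x$ are inverted. Among its monomials, $f_\alpha,w_j,v_j$ are indecomposable. For an edge $j=(\alpha,\beta)$, the only non-trivial factorizations of $f_\alpha f_\beta$ are $f_\alpha\cdot f_\beta$ and $w_j\cdot v_j$.

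\emph{Step 3: The functions $x$ and $y$ lift to every deformation.}
Let $X^\circ$ be the open set in $x$-space where no conflicting pair vanishes. Then $H^1(\hat Y,\CO)$ is the tensor product of $H^1(X^\circ,\CO)$, of $\C[y]$, and of the span of the basis monomials in $z,u,v$. By \cite[Theorem 9.1.3]{CLS}, the degree $\gamma$ part of $H^1(X^\circ,\CO)$ is the reduced $H^0$ of the complex of conflict-free subsets of $\{\nu\mid\gamma_\nu<0\}$. So it vanishes unless $\gamma$ is negative on both members of a conflict.

Let $\eta$ be one of the variables $x,y$. The obstructions to a homogeneous lift of $\eta$ lie in $H^1(\hat Y,\CO)$ in the degrees of $\eta/\chi^R$, with $0\neq R\in S$. Suppose that such a piece is non-zero. Counting the total degree in $z,u,v$ shows that $\chi^R$ is a monomial in $x$ and $y$, and its $y$-part must divide $\eta$. If $\eta=x_\nu$, then $R=0$ by Step 2. If $\eta=y_{\kappa,i}$, then $\chi^R$ contains both members of a conflict but at most one factor $y$, so it is not invariant. Hence $\eta$ lifts. The lift of $x_\nu$ is unique, since no $\chi^R\neq1$ divides $x_\nu$.

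\emph{Step 4: Recovering the parameters.}
Given a deformation, choose homogeneous lifts of the functions $f_\alpha,w_j,v_j$ on $Y$, and denote all lifts by the same letters. By Step 2, they are unique up to adding elements of $\Lambda$, and $w_jv_j-f_\alpha f_\beta$ is a $\Lambda$-linear combination of $1,f_\alpha,f_\beta,w_j,v_j$. A unique translation of $w_j$ and $v_j$ gives
\[
w_jv_j=F_j(f_\alpha,f_\beta)
\]
with certain $p_j,p_j',q_j\in\Lambda$.

Over $\hat Y_C$ we can also lift $z_\alpha$ and $u_j$. By Step 2 again,
\[
f_\alpha=x_\alpha z_\alpha+t_{\alpha,C},\qquad w_j=x_ju_j+r_{j,C}
\]
with constants in $\Lambda$. Where $x_\alpha$ or $x_j$ is a unit, we choose the lift so that the constant is zero.

Let $\nu\in C$ be a mark of $j=(\alpha,\beta)$. Modulo $x_\nu$, the ring of the deformed chart is free over $\Lambda$, and $1,v_j$ are part of a basis. The functions $f_\alpha,f_\beta$ reduce to $t_{\alpha,C},t_{\beta,C}$. Restricting to the chart of $\{\nu\}$ shows that these constants depend only on $\nu$. Two marks with the same image in $I_\alpha$ lie in a common $C$. So we obtain well-defined elements $t_{\alpha,i}$, and the normalization in (\ref{config}) fixes the lift $f_\alpha$.

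Reducing $w_jv_j=F_j(f_\alpha,f_\beta)$ modulo $x_\nu$ gives
\[
r_{j,C}\,v_j=F_j(t_{\alpha,C},t_{\beta,C}).
\]
Both sides must vanish. So \eqref{eqN} holds, and the charts have the generators \eqref{eqgen}. The deformation is therefore the one of Step 1, for uniquely determined parameters.
\end{proof}

Lemma \ref{staudt} and Proposition \ref{BN} prove Theorem \ref{murphy}.

\section{Examples}

\subsection{}
We first exhibit non-trivial products in interior degrees. Let $n\geq4$, and let $Q_\pm\subseteq\R^{n-2}\times\R_{\geq0}$ be $(n-1)$-dimensional lattice polytopes with primitive edges. Assume that both meet $\R^{n-2}\times0$ in the same facet $F$, a simplex. Let $c\in\Z^{n-1}$ be the sum of the vectors $(w,1)$ over the vertices $w$ of $F$. For an integer $p\gg0$, let $\sigma_\pm$ be generated by
\[
\big((w,1)+p\,h\,c,\ \pm h\big)\in\Z^n,\qquad (w,h)\text{ a vertex of }Q_\pm .
\]
These cones are isomorphic to the cones over $Q_\pm$. The generators with $h>0$ project into the interior of the cone over $F$. Hence $\sigma:=\sigma_+\cup\sigma_-$ is convex, and its 2-faces are those of $\sigma_+$ and $\sigma_-$.

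The degree $R_\pm:=[0,\dots,0,1,\mp p(n-1)]$ equals $1$ on the generators of $\sigma_\pm$ and is at least $2$ on the others. So the edges of $Q(R_\pm)$ outside $Q_\pm$ all carry the common parameter of the edges of $F$. Thus $\bM(R_\pm)$ is the Minkowski scheme $\bM(Q_\pm)$ of \cite{Al1}. All other non-zero elements of $\Gamma:=\N R_++\N R_-$ are at least $2$ on every generator and contribute nothing. Theorem A(1) gives
\[
B_\Gamma\cong\bM(Q_+)\times\bM(Q_-).
\]

\subsection{}\label{ex-four}
Finally, we show that a crossing can destroy the product formula for a Gorenstein fourfold. Let $\Delta$ be the quadrilateral with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(1,2)$, which also appears in \cite[Section 7]{AK}. Its edge vectors are
\[
d_1=(1,0),\quad d_2=(1,1),\quad d_3=(-1,1),\quad d_4=(-1,-2).
\]
The tuple $t=(2,-1,1,0)$ satisfies $\sum t_id_i=0$ and $\sum t_i^2d_i=(4,2)$.

Let $\sigma\subseteq\R^4$ be generated by $(v,1,0)$ and $(v,0,1)$, where $v$ runs through the vertices of $\Delta$. Put $R:=[0,0,1,0]$ and $R^*:=[0,0,1,1]$. The compact part of $Q(R)$ is $\Delta$, and $Q(R^*)$ is the prism over $\Delta$. The degree $R$ cuts $R^*$ on the four squares of the prism. The tuple $t$, extended by zero on the vertical edges, defines classes in both $T^1_Y(-R)$ and $T^1_Y(-R^*)$.

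If the equivariant product formula held, these two classes would extend jointly to $\C[\lambda,\lambda_*]/(\lambda^2,\lambda_*^2)$, with $\deg\lambda=R$ and $\deg\lambda_*=R^*$. Since $R+R^*=2$ on the generators $a_i=(v_i,1,0)$, the transitions between consecutive frames around $\Delta$ are determined by their first-order parts. They equal
\[
\exp\big((t_i-t_{i-1})\,\phi\,\partial_{a_i}\big),\qquad \phi:=\lambda\chi^{-R}+\lambda_*\chi^{-R^*}.
\]
Their product would have to be the identity. All $\partial_{a_i}$ kill $\phi\chi^R$, so the computation of Lemma \ref{mono} applies with $x=\chi^R$ and parameters $t_i\phi\chi^R$. It shows that the logarithm of the product is
\[
\lambda\lambda_*\,\chi^{-R-R^*}\,\partial_{(4,2,0,0)}\neq0 .
\]
So the two classes obstruct each other in degree $R+R^*$.

\end{document}
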